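\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\mcal}{\mathcal}
\newcommand{\LP}{\mathsf{LP}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Hypergraph $k$-Cut with Two Terminals:\\ Building on Leave-One-Out Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the {\it $\{s,t\}$-separating $k$-cut} problem in hypergraphs.
The goal is to partition the $n$ vertices into $k$ nonempty parts, with two given terminals in different parts, so that the hyperedges meeting several parts have minimum total weight.
For fixed $k$, polynomial-time algorithms are known for graphs with two terminals and for hypergraphs with no terminals, while three terminals make the problem NP-hard.
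This work settles the remaining case: the two-terminal problem is solved, on hypergraphs of arbitrary rank, by a deterministic algorithm whose running time is $n^{O(k)}$ times a polynomial in the input size.
First, a level-set inequality for submodular functions is refined, so that the optimal solutions of leave-one-out subproblems can be recombined into partitions with many parts.
Next, this tool is used to prove that every set of $150(k-2)$ non-terminals has a subset that cannot be split off for less than the optimal cost, and that a linear program certifies this fact.
Finally, these forbidden subsets are shown to leave only $n^{O(k)}$ candidates for the parts that contain no terminal.
The linear order of the exponent is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}
Suppose that a source $s$ must be disconnected from a destination $t$ in a network whose links can each join any number of nodes.
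The cheapest way to do so is found by one maximum-flow computation.
Does the task remain tractable if the network must, at the same time, be broken into $k$ pieces?

This is the {\it $\{s,t\}$-separating $k$-cut} problem.
It lies between two classical problems.
With no terminals it is the minimum $k$-cut problem, which is polynomial on graphs for every fixed $k$~\cite{GH}.
With three terminals and $k=3$ it is the multiway cut problem, which is NP-hard~\cite{DJPSY}.
The case of two terminals therefore decides where tractability ends.

In this paper, we settle this case for hypergraphs.
They are harder than graphs because a hyperedge is paid for only once, however many parts it meets.
A part that contains no terminal can thus have an arbitrarily heavy boundary at no extra cost, provided that this boundary lies in the chosen $s$--$t$ cut.
There can be exponentially many minimum $s$--$t$ cuts, and the optimal partition need not use any of them.

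\subsection{Related Work}
Without terminals, hypergraph $k$-cut was solved for $k=3$ in~\cite{Xiao}, and for fixed $k$ and bounded rank in~\cite{Fukunaga}.
Randomized algorithms for every fixed $k$ and arbitrary rank were given in~\cite{CXY},~\cite{FPZ}.
Chandrasekaran and Chekuri~\cite{CC} then obtained a deterministic $n^{O(k)}$-time algorithm, by showing that parts of an optimal partition are minimum cuts between sets of $O(k)$ vertices.
The problem is also a special case of submodular $k$-partition~\cite{OFN}, for which the case $k=5$ was recently solved in~\cite{LSX}.
None of these algorithms can require two given vertices to be separated.

With two terminals, B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu~\cite{BCKLX} gave a polynomial-time algorithm for graphs and every fixed $k$.
It relies on a graph having only polynomially many near-minimum cuts~\cite{KS}, which fails for hypergraphs.
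More recently, the work in~\cite{BCKS} introduced the $\{s,t\}$-separating problem for submodular functions and designed approximation algorithms for it.
To the best of our knowledge, no exact polynomial-time algorithm for general hypergraphs was known, even for $k=3$ and even with randomization.

Our starting point is an idea of Cardone, Ezzeldin, Fragouli and Tuninetti~\cite{CEFT}, who studied relay selection in wireless networks.
They take a minimum cut of each subnetwork that leaves out one relay, and replace these cuts by their {\it level sets}, i.e., the sets of elements that lie in at least $j$ of them.
Submodularity ensures that the total value does not grow, and the level sets are feasible for the full network.
We apply this recombination to a function that itself contains a minimization over $s$--$t$ cuts.
The closest earlier argument for hypergraphs is the uncrossing theorem of~\cite{CC}, which treats leave-one-out families for the cut function alone.
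We also use the distance relaxation of multiway cut studied by Garg, Vazirani and Yannakakis~\cite{GVY}.

\subsection{Contributions}
We call a part {\it free} if it contains neither $s$ nor $t$. Our results are the following.
\begin{enumerate}
\item We prove an exchange lemma for multiway cuts, and we refine the level-set inequality of~\cite{CEFT} for leave-one-out families.
\item We show that every set $S$ of $150(k-2)$ non-terminals has a subset $\tau$ such that no free part meeting $S$ exactly in $\tau$ can be created for less than the optimal cost. The lower bound already holds for a linear relaxation, so $\tau$ can be computed.
\item We deduce that at most $n^{150(k-2)}$ sets can be made free for less than the optimal cost, and we list them. The exponent is tight up to a constant factor.
\item We solve $\{s,t\}$-separating hypergraph $k$-cut deterministically in time $n^{O(k)}$ times a polynomial in the input size. Hence, for every fixed $k\geq 3$, hypergraph $k$-cut is polynomial with at most two separated terminals and NP-hard with three.
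\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem and recalls known facts.
Section~\ref{sec:prop} collects the properties of cuts and submodular functions that we need.
Section~\ref{sec:simple} treats a simple case, in which the free parts stay away from the side of $t$.
Section~\ref{sec:main} proves the general guarantee and derives the algorithm.
Section~\ref{sec:concl} discusses the limits of the results.
The proofs of three lemmas are given in the appendices.

\subsection{Notation}
We write $[a:b]=\{a,\ldots,b\}$, and $A+u$ and $A-u$ for $A\cup\{u\}$ and $A\setminus\{u\}$.
A set function $f$ is {\it submodular} if $f(A)+f(B)\geq f(A\cup B)+f(A\cap B)$ for all $A,B$.
A family of sets {\it shatters} $R$ if every subset of $R$ is the intersection of $R$ with a member of the family.
Table~\ref{tab} lists the main quantities.

\begin{table}[h]
\caption{Main quantities.}
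\label{tab}
\centering
\begin{tabular}{|c||l|}
\hline
{\bf Quantity} & {\bf Definition}\\
\hline\hline
$U$, $q$ & Set of non-terminals $V\setminus\{s,t\}$; number of free parts $k-2$\\
$d(A)$ & Weight of the hyperedges that meet both $A$ and $V\setminus A$\\
$\lambda_k$ & Minimum cost of a separating $k$-partition\\
$\Lambda(R)$ & Minimum cost of a multiway cut for $R\cup\{s,t\}$\\
$\phi(D)$ & Minimum cost of a split with middle set $D$\\
$\rho(S,\tau)$ & Linear-programming lower bound on $\phi(D)$ when $D\cap S=\tau$\\
\hline
\end{tabular}
\end{table}

\section{Problem Model and Known Results}
\label{sec:model}
The input consists of a hypergraph $(V,E)$ with $n=|V|$, nonnegative integer weights $c_e$, two distinct terminals $s,t\in V$ and an integer $k\in[3:n]$.
Hyperedges are nonempty subsets of $V$.
We let $U=V\setminus\{s,t\}$ and $q=k-2$, and we write $c(E')$ for the total weight of $E'\subseteq E$.

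For $A\subseteq V$, let $\delta(A)$ be the set of hyperedges that meet both $A$ and $V\setminus A$, and let $d(A)=c(\delta(A))$.
The function $d$ is symmetric and submodular. Applying submodularity to $A$ and $V\setminus B$ gives
\begin{align}
\label{eq:posi}
d(A\setminus B)+d(B\setminus A)\leq d(A)+d(B).
\end{align}
A {\it cut} is a set $X$ with $s\in X$ and $t\notin X$.
A cut that minimizes $d$ can be found in polynomial time~\cite{Lawler}.

A hyperedge {\it crosses} a partition $\mcal P$ of $V$ if no part contains it.
The {\it cost} $c(\mcal P)$ is the weight of the crossing hyperedges. Merging parts never increases it.
A {\it separating $k$-partition} has $k$ nonempty parts, with $s$ and $t$ in different parts.
We seek one of minimum cost, and we denote this cost by $\lambda_k$.

For $R\subseteq U$, let $\Lambda(R)$ be the minimum cost of a partition in which every part contains exactly one element of $R\cup\{s,t\}$.
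This quantity appears only in the analysis. By merging parts, we obtain
\begin{align}
\label{eq:mono}
\Lambda(R')\leq\Lambda(R)\ \text{ if } R'\subseteq R,
\qquad
\Lambda(R)\geq\lambda_k\ \text{ if } |R|\geq q.
\end{align}

A {\it split} is a partition $(X,D,T)$ of $V$ with $s\in X$ and $t\in T$, whose {\it middle set} $D$ may be empty.
For $D\subseteq U$, let $\phi(D)$ be the minimum cost of a split with middle set $D$.
It equals $d(D)$ plus the minimum cut value of the subnetwork obtained by deleting $D$ and all the hyperedges that meet it.
In particular, $\phi(D)$ is computable in polynomial time.

\smallskip
\noindent{\bf Example.}
Take vertices $s,t,r$ and $a_i,b_i,v_i$ for $i\in[1:N]$.
Give weight $2$ to the hyperedges $\{s,a_i\}$, $\{a_i,b_i,v_i\}$ and $\{b_i,t\}$, and weight $1$ to $\{r,v_i\}$.
Separating $s$ from $t$ costs at least $2$ for each $i$.
A separating $3$-partition of cost $2N$ exists, and its free part must be $D=\{r,v_1,\ldots,v_N\}$.
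However, $d(D-v_i)<d(D)$ for every $i$.
Thus, $D$ is not a minimum cut between two small vertex sets, and the approach of~\cite{CC} does not find it.
\smallskip

We will use the following classical result twice.

\begin{lem}[Sauer--Shelah~\cite{Sauer},~\cite{Shelah}]
\label{lem:sauer}
A family of subsets of an $N$-element set that shatters no set of size $r$ has at most $\sum_{i<r}\binom Ni$ members.
\end{lem}

\section{Hypergraph Cuts and Submodularity Properties}
\label{sec:prop}
This section presents the three tools on which the main result rests.

\subsection{An exchange lemma for multiway cuts}
Any cut can be used to divide a multiway cut into two smaller ones.

\begin{lem}[{\bf Exchange lemma}]
\label{lem:exchange}
For every $R\subseteq U$ and every cut $X$,
\begin{align*}
\Lambda(R\cap X)+\Lambda(R\setminus X)\leq\Lambda(R)+d(X).
\end{align*}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:exchange}.
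\end{IEEEproof}

We will read this inequality in two ways.
If $\Lambda(R)$ is close to $\lambda_k$, then no cut with at least $q$ elements of $R$ on each side can be much cheaper than $\lambda_k$.
Conversely, a cut with $d(X)\leq\lambda_k$ makes the excess $\Lambda-\lambda_k$ superadditive over its two sides.

\subsection{Level sets of leave-one-out families}
Let $(A_u)_{u\in J}$ be subsets of a finite ground set, with $N=|J|$.
For $j\in[1:N]$, the {\it level set} $\mcal E_j$ consists of the elements that lie in at least $j$ of them.

\begin{lem}[{\cite[Lemma 2]{CEFT}}]
\label{lem:level}
Every submodular function $f$ satisfies $\sum_{u\in J}f(A_u)\geq\sum_{j=1}^N f(\mcal E_j)$.
\end{lem}

This inequality is a discrete form of the convexity of the Lov\'asz extension~\cite{Lovasz}.
We need finer information about its two last terms. Assume that $N\geq2$.
The {\it petal} $Y_u$ is the set of elements that lie outside $A_u$ and inside all the other $N-1$ sets.
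The petals are pairwise disjoint, and their union is $\mcal E_{N-1}\setminus\mcal E_N$.
We let $Y_I=\bigcup_{u\in I}Y_u$ and
\begin{align}
\label{eq:Delta}
\Delta(f)=\sum_{u\in J}f(A_u)-\sum_{j=1}^{N-2}f(\mcal E_j),
\end{align}
which is linear in $f$.

\begin{lem}[{\bf Petal lemma}]
\label{lem:petal}
Let $J$ be the disjoint union of two nonempty sets $J_1$ and $J_2$.
\begin{enumerate}
\item Every submodular function $f$ satisfies
\begin{align*}
\Delta(f)\geq f(\mcal E_N\cup Y_{J_1})+f(\mcal E_N\cup Y_{J_2}).
\end{align*}
\item The cut function $d$ of any weighted hypergraph on the ground set satisfies
\begin{align*}
\Delta(d)\geq c\Big(\bigcup_{u\in J_1}\delta(Y_u)\Big)+c\Big(\bigcup_{u\in J_2}\delta(Y_u)\Big).
\end{align*}
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:petal}.
\end{IEEEproof}

\noindent{\bf Example.}
Let $A_1=\{2,3,4,5\}$, $A_2=\{1,3,4\}$ and $A_3=\{1,2,4\}$.
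Then, $\mcal E_1=[1:5]$, $\mcal E_3=\{4\}$ and $Y_u=\{u\}$.
With $J_1=\{1\}$, part 1) states that
\begin{align*}
f(A_1)+f(A_2)+f(A_3)\geq f([1:5])+f(\{1,4\})+f(\{2,3,4\}).
\end{align*}

\begin{rem}
Part 2) is a level-set form of the uncrossing theorem in~\cite{CC}.
Part 1) holds for all submodular functions, which will allow us to carry the cost of the $s$--$t$ cut through the same recombination.
\end{rem}

\subsection{A distance relaxation}
A {\it labeling} of $S\subseteq U$ is a partition $\pi=(S_s,S_0,S_t)$ of $S\cup\{s,t\}$ with $s\in S_s$ and $t\in S_t$, where $S_0$ may be empty.
Given hyperedge lengths $\ell_e\geq0$, the length of a path is the sum of the lengths of its hyperedges.
Let $\LP(\pi)$ be the minimum of $\sum_e c_e\ell_e$ over all lengths for which vertices in different classes of $\pi$ are at distance at least $1$.
This is a linear program of polynomial size: for each class, introduce vertex potentials that vanish on that class, are at least $1$ on the other two classes, and differ by at most $\ell_e$ within each hyperedge $e$.

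For $\tau\subseteq S$, we define
\begin{align*}
\rho(S,\tau)=\min\{\LP(\pi):\ \pi\text{ is a labeling of $S$ with }S_0=\tau\}.
\end{align*}
Giving length $1$ to the hyperedges that cross a split, and length $0$ to the others, shows that
\begin{align}
\label{eq:relax}
\rho(S,D\cap S)\leq\phi(D),\qquad\forall D\subseteq U.
\end{align}
The second part of the next lemma is a form of the half-integrality theorem of~\cite{GVY}.

\begin{lem}
\label{lem:round}
Let $\pi=(S_s,S_0,S_t)$ be a labeling.
\begin{enumerate}
\item For each $a\in\{s,t\}$, some set $B\supseteq S_a$ avoids the other two classes and has $d(B)\leq\LP(\pi)$.
\item There are pairwise disjoint sets $B_a\supseteq S_a$, $a\in\{s,0,t\}$, such that
\begin{align*}
d(B_s)+c\big(\delta(B_0)\cup\delta(B_t)\big)\leq2\,\LP(\pi).
\end{align*}
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
\end{IEEEproof}

\section{A Simple Case: One-Sided Splits}
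\label{sec:simple}
Our aim is to show that, if cheap splits shatter a large set, then some partition with many free parts is also cheap.
We first prove this for splits in which the middle sets all lie in a region $F$ that the side of $t$ never enters.

\begin{thm}
\label{thm:onesided}
Let $R\subseteq F\subseteq U$, with $|R|=4m$ and $m\geq1$.
Suppose that for every $\sigma\subseteq R$ there is a split $(X,D,T)$ of cost less than $L$ with
\begin{align*}
D\cap R=\sigma,\qquad D\subseteq F,\qquad T\cap F=\emptyset.
\end{align*}
Then, $\Lambda(R')<L$ for some $R'\subseteq R$ with $|R'|=m$.
\end{thm}

\begin{IEEEproof}
{\it Step 1: a submodular cost function.}
Let $E_F$ be the set of hyperedges contained in $F$, and let $d_F$ be the cut function of the hypergraph $(F,E_F)$.
For $Y\subseteq F$, define
\begin{align}
\label{eq:mu}
\mu(Y)=\min_{T:\ t\in T\subseteq V\setminus(F+s)}
c\big(\{e\in E\setminus E_F:\ e\cap(Y\cup T)\neq\emptyset,\ e\not\subseteq T\}\big).
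\end{align}
The minimized quantity is the weight of the hyperedges of $E\setminus E_F$ that meet $Y\cup T$, minus the weight of those contained in $T$.
It is therefore nondecreasing in $Y$ and jointly submodular in $(Y,T)$.
The allowed sets $T$ are closed under union and intersection, so $\mu$ is nondecreasing and submodular.

Consider a partition into subsets $Y_1,\ldots,Y_j$ of $F$, a set $T$ allowed in~\eqref{eq:mu}, and the remainder, which contains $s$.
A hyperedge of $E_F$ crosses it exactly when it lies in some $\delta(Y_i)$.
Any other hyperedge crosses it exactly when it is contained neither in $T$ nor in the remainder.
For the best choice of $T$, the cost is thus
\begin{align}
\label{eq:cost}
c\Big(E_F\cap\bigcup_i\delta(Y_i)\Big)+\mu\Big(\bigcup_iY_i\Big).
\end{align}
Let $h=d_F+\mu$ and, for $\sigma\subseteq R$, let
\begin{align*}
\gamma(\sigma)=\min\{h(A):\ A\subseteq F,\ A\cap R=\sigma\}.
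\end{align*}
By the hypothesis and~\eqref{eq:cost} with $j=1$, we have $\gamma(\sigma)<L$ for all $\sigma$.
The inequality in~\eqref{eq:posi} holds for $d_F$, and it holds for $\mu$ by monotonicity.
Applying it to minimizers of $h$, we get
\begin{align}
\label{eq:gposi}
\gamma(\sigma\setminus\sigma')+\gamma(\sigma'\setminus\sigma)\leq\gamma(\sigma)+\gamma(\sigma').
\end{align}

{\it Step 2: a set whose leave-one-out subproblems are no more expensive.}
We claim that some $\sigma\subseteq R$ with $|\sigma|\geq2m$ satisfies
\begin{align}
\label{eq:indep}
\gamma(\sigma-u)\leq\gamma(\sigma),\qquad\forall u\in\sigma.
\end{align}
Let $\sigma_1$ maximize $\gamma$, so that it satisfies~\eqref{eq:indep}, and let $\sigma_2=R\setminus\sigma_1$.
For $u\in\sigma_2$, applying~\eqref{eq:gposi} to $\sigma_1+u$ and $\sigma_2$ gives
\begin{align*}
\gamma(\sigma_1)+\gamma(\sigma_2-u)\leq\gamma(\sigma_1+u)+\gamma(\sigma_2)\leq\gamma(\sigma_1)+\gamma(\sigma_2).
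\end{align*}
Hence, $\sigma_2$ also satisfies~\eqref{eq:indep}. We take $\sigma$ to be the larger of the two sets.

{\it Step 3: recombination.}
Choose disjoint sets $J_1,J_2\subseteq\sigma$ of size $m$, and let $J=J_1\cup J_2$ and $N=2m$.
For $u\in J$, let $A_u$ attain $\gamma(\sigma-u)$.
Each $u\in J$ lies in all these sets except $A_u$, so $u\in Y_u$.
The elements of $\sigma\setminus J$ lie in all the sets, and those of $R\setminus\sigma$ lie in none.
Thus, $\mcal E_j\cap R=\sigma$ and $h(\mcal E_j)\geq\gamma(\sigma)$ for every $j\leq N-2$. It follows that
\begin{align*}
\Lambda(J_1)+\Lambda(J_2)
&\stackrel{\rm(a)}{\leq}\sum_{i=1}^2\Big[c\Big(E_F\cap\bigcup_{u\in J_i}\delta(Y_u)\Big)+\mu(Y_{J_i})\Big]\\
&\stackrel{\rm(b)}{\leq}\Delta(d_F)+\Delta(\mu)=\Delta(h)\\
&\stackrel{\rm(c)}{\leq}N\gamma(\sigma)-(N-2)\gamma(\sigma)<2L,
\end{align*}
where: (a) uses~\eqref{eq:cost} with the petals indexed by $J_i$ as free parts;
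(b) uses both parts of Lemma~\ref{lem:petal} and the monotonicity of $\mu$;
and (c) uses~\eqref{eq:Delta},~\eqref{eq:indep} and the lower bound on $h(\mcal E_j)$.
One of $J_1$ and $J_2$ is therefore the required set $R'$.
\end{IEEEproof}

In general, a vertex can be in the middle set of one split and on the side of $t$ in another.
Moreover, an algorithm can only test the relaxation $\rho$, because finding the best split with a prescribed labeling is NP-hard.
The next section removes both difficulties.

\section{A Fundamental Guarantee for Sets of $O(k)$ Vertices}
\label{sec:main}
The following theorem is our main structural result.

\begin{thm}
\label{thm:core}
For every $S\subseteq U$ with $|S|=150q$, there is $\tau\subseteq S$ such that $\rho(S,\tau)\geq\lambda_k$.
\end{thm}

\begin{IEEEproof}
Write $\lambda=\lambda_k$ and suppose, towards a contradiction, that
\begin{align}
\label{eq:contra}
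\rho(S,\tau)<\lambda,\qquad\forall\tau\subseteq S.
\end{align}
Among the subsets of $S$ of size $3q$, let $K$ minimize $\Lambda$, and write
\begin{align*}
\Lambda(K)=\lambda+\varepsilon.
\end{align*}
By~\eqref{eq:mono}, we have $\varepsilon\geq0$, and every subset of $S$ with at least $3q$ elements has $\Lambda\geq\lambda+\varepsilon$.
We show that every subset of $S$ of size $15q$ has $\Lambda\geq\lambda+3\varepsilon$, and then we construct one that does not.

\smallskip
{\it Step 1: the excess accumulates.}
Let $R'\subseteq S$ with $|R'|\geq9q$, and choose $O\subseteq R'$ with $|O|=6q$.
By~\eqref{eq:contra}, some labeling with $S_0=S\setminus O$ has value less than $\lambda$.
One of its classes $S_s$ and $S_t$ meets $S$ in a set $O'\subseteq O$ with $|O'|\geq3q$.
Part 1) of Lemma~\ref{lem:round} gives a set $B$ with $B\cap S=O'$ and $d(B)<\lambda$, such that $B$ or its complement is a cut.
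By Lemma~\ref{lem:exchange},
\begin{align*}
\Lambda(R')\geq\Lambda(O')+\Lambda(R'\setminus O')-\lambda\geq\varepsilon+\Lambda(R'\setminus O').
\end{align*}
Starting from $15q$ elements, we can apply this twice and still have at least $3q$ elements left. Hence,
\begin{align}
\label{eq:lower}
\Lambda(R')\geq\lambda+3\varepsilon,\qquad\forall R'\subseteq S\text{ with }|R'|=15q.
\end{align}

{\it Step 2: fixing the labels on $K$.}
Partition $K$ into $K_0$ and $K_1$, with $|K_0|=q$ and $|K_1|=2q$.
For each $\tau\subseteq S\setminus K$, choose a labeling of $S$ with $S_0=\tau\cup K_0$ and value less than $\lambda$.
It divides $K_1$ between $S_s$ and $S_t$ in one of $4^q$ ways.
Hence, at least $2^{147q}4^{-q}$ of the sets $\tau$ lead to the same division.
Hoeffding's inequality gives
\begin{align*}
\sum_{i<60q}\binom{147q}{i}\leq2^{147q}\exp\Big(-\frac{2(13.5q)^2}{147q}\Big)<2^{147q}4^{-q}.
\end{align*}
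By Lemma~\ref{lem:sauer}, these sets $\tau$ shatter some $R\subseteq S\setminus K$ with $|R|=60q$.

All our definitions are symmetric in $s$ and $t$.
We may therefore assume that the common division puts a set $K_s$ of at least $q$ elements of $K_1$ in $S_s$.
For every $\sigma\subseteq R$, we now have a labeling $\pi^\sigma$ with
\begin{align*}
\LP(\pi^\sigma)<\lambda,\qquad S_0\cap R=\sigma,\qquad K_0\subseteq S_0,\qquad K_s\subseteq S_s.
\end{align*}
Call a cut $X$ {\it anchored} if $K_s\subseteq X$ and $K_0\cap X=\emptyset$.
Such a cut has at least $q$ elements of $K$ on each side.
Lemma~\ref{lem:exchange} and~\eqref{eq:mono} give $2\lambda\leq\Lambda(K)+d(X)$, i.e.,
\begin{align}
\label{eq:anchor}
d(X)\geq\lambda-\varepsilon\qquad\text{for every anchored cut }X.
\end{align}

{\it Step 3: rounding.}
Apply part 2) of Lemma~\ref{lem:round} to $\pi^\sigma$, and form the split
\begin{align*}
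\mcal P^\sigma=(X^\sigma,D^\sigma,T^\sigma)=\big(V\setminus(B_0\cup B_t),\ B_0,\ B_t\big).
\end{align*}
Its cost is $c(\delta(B_0)\cup\delta(B_t))$.
Since the three sets $B_a$ are disjoint and contain their classes, we have $D^\sigma\cap R=\sigma$, and both $B_s$ and $X^\sigma$ are anchored cuts.
By~\eqref{eq:anchor},
\begin{align}
\label{eq:rounded}
c(\mcal P^\sigma)\leq2\,\LP(\pi^\sigma)-d(B_s)<\lambda+\varepsilon.
\end{align}

{\it Step 4: making the splits one-sided.}
Let $F=D^R$, so that $R\subseteq F\subseteq U$.
For $\sigma\subseteq R$, let $\mcal Q^\sigma$ be the split whose middle set is $D^\sigma\cap D^R$ and whose part containing $t$ is $T^\sigma\cap T^R$.
The first of these sets lies in $F$ and meets $R$ in $\sigma$, and the second avoids $F$.

To bound the cost, let $M=X^\sigma\cup X^R$ and consider a hyperedge $e\notin\delta(M)$ that crosses $\mcal Q^\sigma$.
The set $M$ lies in one part of $\mcal Q^\sigma$, so $e$ is disjoint from $M$.
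In particular, $e$ belongs to neither $\delta(X^\sigma)$ nor $\delta(X^R)$.
Moreover, $e$ crosses $\mcal P^\sigma$ or $\mcal P^R$, because their common refinement refines $\mcal Q^\sigma$. Therefore,
\begin{align*}
c(\mcal Q^\sigma)
&\leq d(X^\sigma\cup X^R)+\big[c(\mcal P^\sigma)-d(X^\sigma)\big]+\big[c(\mcal P^R)-d(X^R)\big]\\
&\stackrel{\rm(a)}{\leq}c(\mcal P^\sigma)+c(\mcal P^R)-d(X^\sigma\cap X^R)\\
&\stackrel{\rm(b)}{<}2(\lambda+\varepsilon)-(\lambda-\varepsilon)=\lambda+3\varepsilon,
\end{align*}
where (a) is the submodularity of $d$, and (b) uses~\eqref{eq:rounded} together with~\eqref{eq:anchor} for the anchored cut $X^\sigma\cap X^R$.

Theorem~\ref{thm:onesided} now applies with $m=15q$ and $L=\lambda+3\varepsilon$.
It gives $R'\subseteq R$ with $|R'|=15q$ and $\Lambda(R')<\lambda+3\varepsilon$, which contradicts~\eqref{eq:lower}.
\end{IEEEproof}

\begin{rem}
The linear program has an integrality gap, yet Theorem~\ref{thm:core} compares it with $\lambda_k$ without any loss.
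The reason is that Steps 3 and 4 lose only a fixed multiple of $\varepsilon$, while Step 1 gains $\varepsilon$ for every $6q$ additional vertices.
No upper bound on $\varepsilon$ is needed.
\end{rem}

\begin{cor}
\label{cor:list}
Let $p=150(k-2)$.
The family $\mcal D_k=\{D\subseteq U:\ \phi(D)<\lambda_k\}$ has at most $n^p$ members.
Without knowing $\lambda_k$, one can compute a list of at most $n^p$ subsets of $U$ that contains $\mcal D_k$, in time $n^{O(k)}$ times a polynomial in the input size.
\end{cor}

\begin{IEEEproof}
For each $S\subseteq U$ of size $p$, solve the linear programs of its $3^p$ labelings, and let $\tau(S)$ maximize $\rho(S,\cdot)$.
Theorem~\ref{thm:core} gives $\rho(S,\tau(S))\geq\lambda_k$.
By~\eqref{eq:relax}, every $D\in\mcal D_k$ satisfies $D\cap S\neq\tau(S)$.

Order $U$, and let $U_i$ consist of its first $i$ elements.
Let $\mcal L_i$ be the family of sets $D\subseteq U_i$ such that $D\cap S\neq\tau(S)$ for all $S\subseteq U_i$ of size $p$.
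This family shatters no set of size $p$, so $|\mcal L_i|\leq n^p$ by Lemma~\ref{lem:sauer}.
If $D\in\mcal L_i$, then $D\cap U_{i-1}\in\mcal L_{i-1}$.
Hence, starting from $\mcal L_0=\{\emptyset\}$, we obtain $\mcal L_i$ by testing the two extensions of each member of $\mcal L_{i-1}$.
The last family $\mcal L_{n-2}$ is the required list.
\end{IEEEproof}

\subsection{The algorithm for general $k$}
We now use the list to solve the optimization problem.

\begin{thm}
\label{thm:alg}
A minimum-cost separating $k$-partition of a hypergraph can be found deterministically in time $n^{O(k)}$ times a polynomial in the input size.
\end{thm}

\begin{IEEEproof}
If $n=k$ there is only one partition, so assume that $n>k$.
Multiply all the weights by $n^2$, and add an edge of weight $1$ between every two vertices.
The added weight is less than $n^2$ and the original weights are integers.
Thus, an optimal partition of the new instance is optimal for the original one.
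In the new instance, merging two nonempty parts strictly decreases the cost, so $\lambda_k<\lambda_{k+1}$.
We work with this instance from now on.

Compute the list $\mcal L$ of Corollary~\ref{cor:list} with $k+1$ in place of $k$.
Let $(X,Y_1,\ldots,Y_q,T)$ be an optimal separating $k$-partition, and let $D_j=Y_1\cup\cdots\cup Y_j$.
Merging $Y_1,\ldots,Y_j$ with each other, and the remaining free parts with $X$, shows that $\phi(D_j)\leq\lambda_k<\lambda_{k+1}$.
Hence, $D_1,\ldots,D_q\in\mcal L$.

Let $w(A)$ be the weight of the hyperedges contained in $A$.
The cost of a partition is $w(V)$ minus the sum of $w$ over its parts.
For each nonempty $D\in\mcal L$, compute $W_1(D)=w(D)$ and
\begin{align*}
W_j(D)=\max\big\{W_{j-1}(D')+w(D\setminus D'):\ D'\in\mcal L,\ \emptyset\neq D'\subsetneq D\big\},\qquad j\in[2:q],
\end{align*}
where an empty maximum is $-\infty$.
Each finite value $W_q(D)$ comes with a partition of $D$ into $q$ nonempty parts.
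Complete it with the two outer parts of a split that attains $\phi(D)$.
The result is a separating $k$-partition of cost $\phi(D)+w(D)-W_q(D)$, and we output the cheapest one.

For $D=D_q$, we have $W_q(D)\geq\sum_jw(Y_j)$ and $\phi(D)+w(D)\leq w(V)-w(X)-w(T)$.
The output therefore has cost at most $\lambda_k$.
After computing $\mcal L$, the algorithm examines $O(k|\mcal L|^2)$ pairs of sets and solves at most $|\mcal L|$ minimum cut problems, which gives the stated running time.
\end{IEEEproof}

\section{Discussion and Conclusions}
\label{sec:concl}
We close by examining in which respects the results can be improved.

\smallskip
\noindent{\bf 1) Two terminals are the limit of tractability.}
Adding $k-3$ isolated vertices reduces the three-terminal multiway cut problem to finding a minimum $k$-partition that separates three given terminals.
The latter is thus NP-hard for every fixed $k\geq3$, already on graphs~\cite{DJPSY}.
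For $k=3$, Theorem~\ref{thm:alg} minimizes $\Lambda(\{r\})$ over all $r\in U$ in polynomial time, although evaluating it for a given $r$ is NP-hard.

\smallskip
\noindent{\bf 2) The exponent must grow linearly with $k$.}
Fixing $s$ and trying every $t$ solves the $k$-cut problem without terminals.
By the reduction from $k$-clique~\cite{Downey} and the lower bound in~\cite{Chen}, a running time of $g(k)\,n^{o(k)}$ on graphs would contradict the Exponential Time Hypothesis.
For Corollary~\ref{cor:list} the limitation is unconditional.
In the graph formed by $N$ paths $s,v_i,t$ with unit weights, $\phi(D)=N+|D|$ and $\lambda_k=N+k-2$, so $|\mcal D_k|\geq\binom{N}{k-3}$.
We have not tried to optimize the constant $150$.

\smallskip
\noindent{\bf 3) The strict inequality in the counting bound is necessary.}
If the only hyperedge is $V$ itself, then all $2^{n-2}$ sets $D$ have $\phi(D)=\lambda_k$.
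This is why the algorithm perturbs the weights and compares with $\lambda_{k+1}$.

\smallskip
In summary, we proved that $\{s,t\}$-separating hypergraph $k$-cut is solvable in deterministic polynomial time for every fixed $k$.
The algorithm never enumerates $s$--$t$ cuts.
It lists only unions of free parts, whose number is controlled by recombining leave-one-out solutions through their level sets.
Our proof does not cover the $\{s,t\}$-separating problem for arbitrary submodular functions considered in~\cite{BCKS}, because part 2) of Lemma~\ref{lem:petal} and Lemma~\ref{lem:round} both use the fact that a hyperedge is paid for only once.

\appendices
\section{Proof of Lemma~\ref{lem:exchange}}
\label{app:exchange}
Let $\mcal P$ attain $\Lambda(R)$, and let $P_u$ be its part containing $u$, for $u\in R\cup\{s,t\}$. Define
\begin{align*}
M=P_s\cup\bigcup_{u\in R\cap X}P_u.
\end{align*}
Let $a$ and $b$ be the weights of the hyperedges that cross $\mcal P$ and are contained in $M$ and in $V\setminus M$, respectively.
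Then, $\Lambda(R)=d(M)+a+b$.

The sets $P_u\cap X$, for $u\in(R\cap X)+s$, partition $M\cap X$, and each contains its own terminal $u$.
The remaining set $V\setminus(M\cap X)$ contains $t$.
A hyperedge that crosses the resulting partition either belongs to $\delta(M\cap X)$, or lies in $M$ and crosses $\mcal P$. Hence,
\begin{align*}
\Lambda(R\cap X)\leq d(M\cap X)+a.
\end{align*}
In the same way, the sets $P_u\setminus X$, for $u\in(R\setminus X)+t$, together with the set $M\cup X$, which contains $s$, show that
\begin{align*}
\Lambda(R\setminus X)\leq d(M\cup X)+b.
\end{align*}
Adding the two bounds and using $d(M\cap X)+d(M\cup X)\leq d(M)+d(X)$ proves the lemma.

\section{Proof of Lemma~\ref{lem:petal}}
\label{app:petal}
Write $W=\mcal E_{N-1}$ and $Z=\mcal E_N$, so that $W=Z\cup Y_J$ and $A_u\cap W=W\setminus Y_u$.

\subsection{Proof of part 1)}
Submodularity, applied to each pair $A_u,W$, gives
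\begin{align}
\label{eq:p1}
\sum_{u\in J}f(A_u)+Nf(W)\geq\sum_{u\in J}f(A_u\cup W)+\sum_{u\in J}f(W\setminus Y_u).
\end{align}
The level sets of the family $(A_u\cup W)_{u\in J}$ are $\mcal E_1,\ldots,\mcal E_{N-2},W,W$. By Lemma~\ref{lem:level},
\begin{align}
\label{eq:p2}
\sum_{u\in J}f(A_u\cup W)\geq\sum_{j=1}^{N-2}f(\mcal E_j)+2f(W).
\end{align}
Since the petals are disjoint, the level sets of $(W\setminus Y_u)_{u\in J_i}$ are $|J_i|-1$ copies of $W$, followed by $Z\cup Y_{J_{3-i}}$.
Applying Lemma~\ref{lem:level} for $i=1$ and $i=2$, we obtain
\begin{align}
\label{eq:p3}
\sum_{u\in J}f(W\setminus Y_u)\geq(N-2)f(W)+f(Z\cup Y_{J_1})+f(Z\cup Y_{J_2}).
\end{align}
When~\eqref{eq:p2} and~\eqref{eq:p3} are substituted into~\eqref{eq:p1}, the terms $f(W)$ cancel and the claim follows.

\subsection{Proof of part 2)}
Fix a hyperedge $e$. Let $\chi(A)=1$ if $e\in\delta(A)$ and $\chi(A)=0$ otherwise, and let $\nu$ be the number of indices $u$ with $e\in\delta(Y_u)$.
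The right-hand side of part 2) counts $e$ at most $\min\{2,\nu\}$ times.
By linearity, it suffices to show that $\Delta(\chi)\geq\min\{2,\nu\}$.
The function $\chi$ is submodular, so Lemma~\ref{lem:level} gives $\Delta(\chi)\geq\chi(W)+\chi(Z)$. We distinguish three cases.
\begin{enumerate}
\item If $\nu=0$, this bound suffices.
\item If $\nu=1$, then $e$ meets exactly one petal and also has a vertex outside all the petals. That vertex lies in $Z$ or outside $W$, so $\chi(W)+\chi(Z)\geq1$.
\item If $\nu\geq2$, then $e$ meets two petals, and hence it meets every $A_u$.
Let $b$ be the number of sets $A_u$ that do not contain $e$. Then, $b\geq2$ and $\sum_u\chi(A_u)=b$.
Every vertex of $e$ lies in at least $N-b$ of the sets, so $\chi(\mcal E_j)=0$ for $j\leq N-b$.
Thus, $\sum_{j=1}^{N-2}\chi(\mcal E_j)\leq b-2$, and $\Delta(\chi)\geq2$.
\end{enumerate}

\section{Proof of Lemma~\ref{lem:round}}
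\label{app:round}
Fix optimal lengths $\ell$. For $a\in\{s,0,t\}$, let $B_a(r)$ be the set of vertices at distance at most $r$ from $S_a$.
For a hyperedge $e$, let $\alpha_a\in[0,\infty]$ be the least distance from $S_a$ to a vertex of $e$.
All the vertices of $e$ are within distance $\alpha_a+\ell_e$ of $S_a$, so
\begin{align}
\label{eq:ball}
e\in\delta(B_a(r))\ \Longrightarrow\ \alpha_a\leq r<\alpha_a+\ell_e.
\end{align}

For part 1), choose $r$ uniformly in $[0,1)$.
The set $B_a(r)$ avoids the other two classes, and~\eqref{eq:ball} shows that the expected value of $d(B_a(r))$ is at most $\LP(\pi)$.

For part 2), choose $r$ uniformly in $[0,\frac12)$, so that the three sets $B_a(r)$ are pairwise disjoint.
Let $n_e(r)$ be the number of indices $a$ with $e\in\delta(B_a(r))$.
We claim that
\begin{align}
\label{eq:int}
\int_0^{1/2}\min\{2,n_e(r)\}\,{\rm d}r\leq\ell_e.
\end{align}
Let $\alpha\leq\alpha'$ be the two smallest of the three numbers $\alpha_a$.
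If $\alpha'\geq\frac12$, only one of the three sets can meet $e$, and~\eqref{eq:int} follows from~\eqref{eq:ball}.
Otherwise, the integrand is $0$ for $r<\alpha$ and at most $1$ for $r<\alpha'$, so the integral is at most $(\frac12-\alpha)+(\frac12-\alpha')$.
This is at most $\ell_e$, because two different classes are joined through $e$ by a path of length at most $\alpha+\ell_e+\alpha'$, which must be at least $1$.

By~\eqref{eq:int}, some $r\in[0,\frac12)$ satisfies $\sum_ec_e\min\{2,n_e(r)\}\leq2\,\LP(\pi)$.
With $B_a=B_a(r)$, the quantity $d(B_s)+c(\delta(B_0)\cup\delta(B_t))$ counts each hyperedge at most $\min\{2,n_e(r)\}$ times, which proves the lemma.

\begin{thebibliography}{20}

\bibitem{GH}
O.~Goldschmidt and D.~S. Hochbaum, ``A polynomial algorithm for the $k$-cut problem for fixed $k$,'' \emph{Mathematics of Operations Research}, vol.~19, 1994.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis, ``The complexity of multiterminal cuts,'' \emph{SIAM Journal on Computing}, vol.~23, 1994.

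\bibitem{Xiao}
M.~Xiao, ``Finding minimum 3-way cuts in hypergraphs,'' \emph{Information Processing Letters}, vol.~110, 2010.

\bibitem{Fukunaga}
T.~Fukunaga, ``Computing minimum multiway cuts in hypergraphs from hypertree packings,'' in \emph{Integer Programming and Combinatorial Optimization (IPCO)}, 2010.

\bibitem{CXY}
K.~Chandrasekaran, C.~Xu, and X.~Yu, ``Hypergraph $k$-cut in randomized polynomial time,'' \emph{Mathematical Programming}, vol.~186, 2021.

\bibitem{FPZ}
K.~Fox, D.~Panigrahi, and F.~Zhang, ``Minimum cut and minimum $k$-cut in hypergraphs via branching contractions,'' \emph{ACM Transactions on Algorithms}, vol.~19, 2023.

\bibitem{CC}
K.~Chandrasekaran and C.~Chekuri, ``Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time,'' \emph{Mathematics of Operations Research}, vol.~47, 2022, arXiv:2009.12442.

\bibitem{OFN}
K.~Okumoto, T.~Fukunaga, and H.~Nagamochi, ``Divide-and-conquer algorithms for partitioning hypergraphs and submodular systems,'' \emph{Algorithmica}, vol.~62, 2012.

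\bibitem{LSX}
Y.~Liu, K.~Shi, and C.~Xu, ``A polynomial time algorithm for finding a minimum 5-partition of a submodular function,'' arXiv:2611.21187, 2026.

\bibitem{BCKLX}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, E.~Lee, and C.~Xu, ``Global and fixed-terminal cuts in digraphs,'' in \emph{APPROX/RANDOM}, 2017.

\bibitem{KS}
D.~R. Karger and C.~Stein, ``A new approach to the minimum cut problem,'' \emph{Journal of the ACM}, vol.~43, 1996.

\bibitem{BCKS}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, and D.~P. Szabo, ``$\{s,t\}$-separating principal partition sequence of submodular functions,'' arXiv:2510.25664, 2025.

\bibitem{CEFT}
M.~Cardone, Y.~H. Ezzeldin, C.~Fragouli, and D.~Tuninetti, ``Network simplification in half-duplex: Building on submodularity,'' arXiv:1607.01441, 2016.

\bibitem{GVY}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis, ``Multiway cuts in node weighted graphs,'' \emph{Journal of Algorithms}, vol.~50, 2004.

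\bibitem{Lawler}
E.~L. Lawler, ``Cutsets and partitions of hypergraphs,'' \emph{Networks}, vol.~3, 1973.

\bibitem{Sauer}
N.~Sauer, ``On the density of families of sets,'' \emph{Journal of Combinatorial Theory, Series A}, vol.~13, 1972.

\bibitem{Shelah}
S.~Shelah, ``A combinatorial problem; stability and order for models and theories in infinitary languages,'' \emph{Pacific Journal of Mathematics}, vol.~41, 1972.

\bibitem{Lovasz}
L.~Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{Downey}
R.~G. Downey, V.~Estivill-Castro, M.~Fellows, E.~Prieto, and F.~A. Rosamond, ``Cutting up is hard to do: The parameterised complexity of $k$-cut and related problems,'' \emph{Electronic Notes in Theoretical Computer Science}, vol.~78, 2003.

\bibitem{Chen}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia, ``Strong computational lower bounds via parameterized complexity,'' \emph{Journal of Computer and System Sciences}, vol.~72, 2006.

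\end{thebibliography}
\end{document}
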